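\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Ac}{A_{\mathrm c}}
\newcommand{\sigc}{\sigma_{\mathrm c}}

\title{A dynamic phase transition\\ for stochastic resonance in stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

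\begin{document}
\maketitle

\begin{abstract}
We study the periodically forced Allen--Cahn equation on the real line, with space-time white noise and an additional coupling decaying like $|x|^{-1-\alpha}$, $0<\alpha<1$. For every frequency and every subcritical amplitude, we prove that weak noise never makes the system switch between its wells. Solutions stay concentrated near one well uniformly in time, and two distinct periodic states coexist. An arbitrarily small bias destroys this coexistence. On the other hand, at fixed weak noise, every solution follows a sufficiently slow forcing, however small its amplitude. For strong noise the periodic state is unique. The onset of stochastic resonance, which is a crossover in finite volume, thus becomes a true phase transition. The proof uses no Gibbs structure. It rests on a multiscale analysis and on a martingale coordinate for the position of a front.
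\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/} 60H15, 82C26 (primary), 60K35, 34F15 (secondary)}

\section{Introduction}

A periodic signal that is too weak to move a bistable system between its two states may do so with the help of noise. This effect is called stochastic resonance \cite{BSV,HIPP}. Its standard model is
\[
\dd X_t=[X_t-X_t^3+A\cos(\eps t)]\,\dd t+\sigma\,\dd W_t\;,
\qquad A<\Ac=\tfrac{2}{3\sqrt3}\;.
\]
For $A$ close to $\Ac$, Berglund and Gentz \cite{BG} showed that a transition within a given period is unlikely or likely according to whether $\sigma$ is below or above $((\Ac-A)\vee\eps)^{3/4}$. Berglund and Nader \cite{BN} obtained the same threshold for stochastic PDEs on a circle. They asked what happens in the weak-noise regime over very long times. Concentration estimates have since been proved on tori of dimension two and three \cite{BN2,Faure}. For the scalar equation, sharp transition times are known in a range of frequencies \cite{B}.

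In all these settings the threshold is a crossover. Below it, transitions are rare, but they do occur, and the system eventually forgets in which well it started. For infinite systems, physicists predict a \emph{dynamic phase transition} instead: below a critical noise intensity, the system should oscillate within one well forever. This prediction rests on mean-field models \cite{TdO,XKM}, simulations \cite{SRN} and formal expansions \cite{FTR}.

Here we prove that such a transition occurs for the SPDE
\begin{equation}\label{eq:SPDE}
\dd\phi(t,x)=\bigl[\Delta\phi+\cJ\phi+\phi-\phi^3+A\cos(\eps t)\bigr]\dd t+\sigma\,\dd W(t,x)\;,\qquad x\in\R\;,
\end{equation}
where $\dd W$ is space-time white noise and
\[
\cJ\phi(x)=\int_\R J(x-y)[\phi(y)-\phi(x)]\,\dd y\;,\qquad J(x)\asymp(1+|x|)^{-1-\alpha}\;.
\]
Some long-range coupling is to be expected in one dimension. At equilibrium, Ising chains with such interactions order for $\alpha<1$ \cite{Dyson} and $\alpha=1$ \cite{FS}, but not for $\alpha>1$ \cite{Ruelle}. Out of equilibrium, attractive nearest-neighbour chains with positive rates are ergodic \cite{Gray}. We cover Dyson's whole range $0<\alpha<1$, with the following results.
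\begin{itemize}
\item Theorem~\ref{thm:weak}, the main result, states that for any $A<\Ac$ and $\eps>0$, weak noise leaves solutions near one well for all times. There are then two distinct periodic states.
\item Theorem~\ref{thm:bias} states that any constant bias, however small, drives every solution into the well it favours.
\item Theorem~\ref{thm:res} establishes stochastic resonance: at fixed weak noise, an arbitrarily weak forcing produces a response of full amplitude if it is slow enough.
\item Theorem~\ref{thm:strong} states that the periodic state is unique for strong noise.
\end{itemize}

The two classical routes to coexistence are closed here. The forced equation has no known Gibbs measure, so there is no Peierls argument. Toom's theory \cite{Toom} needs droplets that shrink at a positive speed, and its conclusions survive a bias, which Theorem~\ref{thm:bias} excludes. For irreversible dynamics in this situation, results are available on the uniqueness regime \cite{CdR} and on trees \cite{DH}. We know of no published proof of a dynamic phase transition for an SPDE.

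The mechanism is the following. By symmetry, a front between the two wells has no mean velocity. The two fronts bounding a droplet of size $L$ attract each other with a force of order $L^{-\alpha}$. The droplet should therefore close in a time $L^{1+\alpha}$, during which the fronts diffuse only over a distance $L^{(1+\alpha)/2}\ll L$. The difficulty is that the force vanishes as $L\to\infty$, while smaller droplets keep nucleating at a fixed rate. Their effect on a front must be shown to cancel, and cannot be bounded in absolute value. We achieve this by measuring the position of a front through its expected future magnetisation. This quantity is an exact martingale, and we bound its sensitivity to perturbations.

Several ingredients are adapted from elsewhere. The hierarchy of sparse defects goes back to G\'acs \cite{Gacs}. Lemma~\ref{lem:girs} uses coupling by change of measure \cite{ATW}, and its role resembles that of the a priori bound of Aizenman and Molchanov \cite{AM}. The deterministic estimates follow Fife and McLeod \cite{FM} and Chen \cite{Chen}.

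Section~\ref{sec:results} contains the statements and a discussion. Section~\ref{sec:step} collects estimates over one half-period. The multiscale induction occupies Section~\ref{sec:multi}, and the weak-noise theorems are deduced in Section~\ref{sec:final}. Appendix~\ref{app} treats deterministic fronts.

\subsection*{Notations}
We write $I(x,r)=[x-r,x+r]$ and $\jb x=1+|x|$, and $\|\cdot\|_1$ is the norm of $L^1(\R)$. A \emph{cell} is an interval $[x,x+1)$ with $x\in\mathbb Z$. Constants $c,C>0$ may depend on $J$, $A$ and $\eps$, but not on $\sigma$ or on the scale considered. When $C$ appears as an exponent, it depends only on $\alpha$.

\section{Main results}\label{sec:results}

\subsection{The set-up}

\begin{assumption}[Long-range coupling]
The kernel $J$ is even and measurable, and $c\jb x^{-1-\alpha}\le J(x)\le C\jb x^{-1-\alpha}$ for some $\alpha\in(0,1)$.
\end{assumption}

The coupling may be arbitrarily weak. A \emph{profile} is a measurable function $\psi:\R\to\R$ such that $\jb x^{-\alpha/2}\psi(x)$ is bounded. Subtracting the stochastic convolution turns \eqref{eq:SPDE} into a parabolic equation with a one-sided Lipschitz nonlinearity. As usual, each initial profile then gives a unique global solution, and ordered solutions with the same noise stay ordered.

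Let $\Theta=\pi/\eps$ be the half-period. The equation is invariant in law under
\begin{equation}\label{eq:sym}
\phi(t,x)\longmapsto-\phi(t+\Theta,x)\;.
\end{equation}
A \emph{periodic state} is a $2\Theta$-periodic family of laws on profiles that is transported by the dynamics.

\begin{prop}[Extremal states]\label{prop:ext}
There are solutions $\phi^-\le\phi^+$, defined for all $t\in\R$, whose laws are translation-invariant periodic states. They are exchanged by \eqref{eq:sym}, and every periodic state lies stochastically between them.
\end{prop}

We define the magnetisation and the dynamic order parameter by
\[
m(t)=\E\,\phi^+(t,0)\;,\qquad Q=\frac1{2\Theta}\int_0^{2\Theta}m(t)\,\dd t\;.
\]
Since $m(t)+m(t+\Theta)=\E(\phi^+-\phi^-)(t,0)$, we have $Q\ge0$. Equality holds if and only if the periodic state is unique. If $Q>0$, the symmetry \eqref{eq:sym} is spontaneously broken.

For $A<\Ac$, the equation $\dot u=u-u^3+A\cos(\eps t)$ has a unique periodic solution $p_+(t)>1/\sqrt3$. We set $p_-(t)=-p_+(t+\Theta)$.

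\subsection{The weak-noise regime}

\begin{theorem}[Symmetry breaking]\label{thm:weak}
Let $0\le A<\Ac$, $\eps>0$ and $\delta>0$. There exists $\sigma_0>0$ such that for $0<\sigma\le\sigma_0$, the solution of \eqref{eq:SPDE} with $\phi(0,\cdot)=p_+(0)$ satisfies
\begin{equation}\label{eq:main}
\sup_{t\ge0}\,\sup_{x\in\R}\,\P\bigl\{|\phi(t,x)-p_+(t)|>\delta\bigr\}\le\sigma\;.
\end{equation}
The same bound holds for $\phi^+$. Moreover $\inf_t m(t)>0$, so that $Q>0$ and there are at least two periodic states.
\end{theorem}

The point of \eqref{eq:main} is that the supremum runs over all times at fixed $\sigma$. The next result shows that this relies on the exact symmetry.

\begin{theorem}[Effect of a bias]\label{thm:bias}
Let $A,\eps,\delta$ be as above. There exists $\sigma_0>0$ such that for $0<\sigma\le\sigma_0$ and every $h>0$, the equation with forcing $A\cos(\eps t)+h$ satisfies
\[
\limsup_{t\to\infty}\;\sup_{\phi(0,\cdot),\,x}\;\P\bigl\{\phi(t,x)<p_+(t)-\delta\bigr\}\le\sigma\;.
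\]
\end{theorem}

\subsection{Slow forcing and strong noise}

\begin{theorem}[Stochastic resonance]\label{thm:res}
For $\delta\in(0,1)$ there exists $\sigma_*>0$ with the following property. For $0<\sigma\le\sigma_*$ and any $A>0$, there is $\eps_0>0$ such that for $\eps\le\eps_0$, every solution of \eqref{eq:SPDE} started at time $0$ satisfies
\[
\P\bigl\{\operatorname{sign}(\cos(\eps t))\,\phi(t,x)<1-\delta\bigr\}\le2\sigma
\]
for all $x$ and all $t\ge\Theta$ with $|\cos(\eps t)|\ge\delta$.
\end{theorem}

\begin{theorem}[Strong noise]\label{thm:strong}
For any $A\ge0$ and $\eps>0$, the periodic state is unique if $\sigma$ is large enough.
\end{theorem}

\subsection{Discussion}

Let $\sigc(A,\eps)$ be the supremum of those $\sigma'$ such that $\inf_t m(t)>0$ for all $0<\sigma<\sigma'$. It is the noise intensity at which the system first ceases to be trapped in one well.

\begin{cor}[Critical noise intensity]\label{cor}
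For $0<A<\Ac$, one has $0<\sigc(A,\eps)<\infty$ for every $\eps>0$, and $\sigc(A,\eps)\to0$ as $\eps\to0$.
\end{cor}

On a circle the periodic state is unique, hence symmetric, and the same definition gives $\sigc=0$. The corollary also shows that the limits $\sigma\to0$ and $\eps\to0$ do not commute.

We do not determine the rate at which $\sigc$ vanishes. Nor do we prove that $Q$ is monotone in $\sigma$, or that it is exactly zero in the regime of Theorem~\ref{thm:res}. The case $\alpha\ge1$ and the local equation $J=0$ are not treated. By analogy with equilibrium, we expect symmetry breaking for $\alpha=1$ and uniqueness in the other cases.

\section{Proofs: one half-period}\label{sec:step}

We count time in half-periods. We write $\phi_n=\phi(n\Theta,\cdot)$ and $\phi_{n+1}=\Phi_n\phi_n$. The random maps $\Phi_n$ are independent and order-preserving. Their laws are invariant under translations and reflections, and $\psi\mapsto-\Phi_{n+1}(-\psi)$ has the law of $\Phi_n$.

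\subsection{Pathwise estimates}

The difference $u=\phi-\phi'$ of two solutions with the same noise satisfies
\begin{equation}\label{eq:diff}
\partial_tu=(\Delta+\cJ)u+Vu\;,\qquad V=1-(\phi^2+\phi\phi'+\phi'^2)\le1-\tfrac14u^2\;.
\end{equation}
The operator $\Delta+\cJ$ generates a Brownian motion with jumps. Let $q$ be $\e^\Theta$ times its transition density at time $\Theta$. Since $J*J\le CJ$, we have $q(x)\le C\jb x^{-1-\alpha}$. By the Feynman--Kac formula, $|\Phi_n\psi-\Phi_n\psi'|\le q*|\psi-\psi'|$. The same formula shows that $\Phi_n$ has a directional derivative $D_n$ at $\phi_n$, whose kernel lies between $0$ and $q(x-y)$. We write $D_{n,m}=D_{m-1}\cdots D_n$. These bounds justify all differentiations under expectations below.

\begin{lemma}\label{lem:path}
Let $\phi,\phi'$ have the same noise and initial profiles $\psi,\psi'$. Let $t$ be the elapsed time, ranging in a bounded interval.
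\begin{enumerate}
\item[(a)] $|\phi-\phi'|\le Ct^{-1/2}$.
\item[(b)] If $\psi\ge\psi'$ on $I(x,r)$ with $r\ge1$, then $\phi(t,x)\ge\phi'(t,x)-Cr^{-\alpha}$.
\item[(c)] Let $\omega(x)=(1+x^2/l^2)^{\alpha/4}$ with $l\ge1$, and let $Z=\sigma\int_0^t\e^{(t-s)\Delta}\dd W_s$. If $|Z|\le\beta\omega$, then $\phi$ differs by at most $C\beta\omega$ from the noiseless solution $\phi^0$ started in $\psi$.
\end{enumerate}
In particular, $\sup_{\psi,x}\E|\Phi_n\psi(x)|^4\le C$ for $\sigma\le1$.
\end{lemma}

\begin{proof}
For (a), compare \eqref{eq:diff} with $\dot y=y-y^3/4$, $y(0)=\infty$.

For (b), let $u=(\phi'-\phi)_+$. Let $\kappa$ be a smooth cut-off on the scale $r$, equal to $1$ on $I(x,r/2)$ and supported in $I(x,r)$. Then $\kappa u$ vanishes initially, and
\[
(\partial_t-\Delta-1)(\kappa u)-J*(\kappa u)\le-2\partial_x(\kappa'u)+\kappa''u+J*((1-\kappa)u)\;.
\]
Duhamel's formula and (a) give $u(t,x)\le C\int_0^t[(t-s)^{-1/2}r^{-1}+r^{-\alpha}]s^{-1/2}\dd s\le Cr^{-\alpha}$.

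For (c), $u=\phi-\phi^0-Z$ solves $\partial_tu=(\Delta+\cJ)u+\cJ Z+V(u+Z)$ with $V\le1$. Where $u\ge|Z|$, the last term is at most $2u$. Since $|\Delta\omega|+J*\omega\le C\omega$, the functions $\pm C\beta\e^{Ct}\omega$ are barriers. Taking $l=1$ yields the moment bound, because $\sup|Z|/\omega$ has all moments.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Start from the constant $M$ at time $s$. The solution increases as $M\to\infty$, and the limit decreases as $s\to-\infty$. By Lemma~\ref{lem:path}(a), both limits are finite. The resulting solution $\phi^+$ inherits the invariances of the equation. The same construction from $-M$ gives $\phi^-$, and extremality follows by comparison.
\end{proof}

\subsection{An averaged bound on derivatives}

Pathwise, $D_{n,m}$ may grow exponentially. On average it does not.

\begin{lemma}\label{lem:girs}
Let $m\ge n+2$ and $0\le v\in L^1\cap L^\infty$. Let $\phi^u$ start in $\psi+uv$ at time $n$, and write $\phi$ for the case $u=0$. For every measurable $G$ and all small $|u|$,
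\begin{equation}\label{eq:girs}
|\E G(\phi^u_m)-\E G(\phi_m)|\le C\sigma^{-1}|u|\,\|v\|_1\,\bigl(\E G(\phi_m)^2\bigr)^{1/2}\;.
\end{equation}
If $\sigma\le1$ and $\cA$ is an increasing or a decreasing set of profiles, then
\begin{equation}\label{eq:rare}
\E\bigl[1_\cA(\phi_m)\,D_{n,m}v(x)\bigr]\le C\sigma^{-1}\|v\|_1\,\P\{\phi_m\in\cA\}^{1/4}\;.
\end{equation}
\end{lemma}

\begin{proof}
After one step, the difference $d$ of the two solutions has $L^2$-norm at most $C|u|\|v\|_1$. During the second step, add the drift $-d(t)/(\Theta-t)$ to the perturbed solution. By \eqref{eq:diff}, $\|d(t)\|_{L^2}\le C(\Theta-t)|u|\|v\|_1$, so the solutions have merged at time $n+2$. Girsanov's theorem gives $\E G(\phi_m^u)=\E[YG(\phi_m)]$, where $\E(Y-1)^2\le\exp(Cu^2\|v\|_1^2/\sigma^2)-1$. This proves \eqref{eq:girs}.

By symmetry we may take $\cA$ decreasing, of probability $p$. Let $G_1(\psi)=(M-\psi(x))_+1_\cA(\psi)$ and $G_2(\psi)=(\psi(x)-M)_+$. For $u>0$,
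\[
1_\cA(\phi_m)\,(\phi^u_m-\phi_m)(x)\le G_1(\phi_m)-G_1(\phi^u_m)+G_2(\phi^u_m)-G_2(\phi_m)\;.
\]
The $L^2$-norms of $G_1(\phi_m)$ and $G_2(\phi_m)$ are at most $Mp^{1/2}+Cp^{1/4}$ and $C/M$. Apply \eqref{eq:girs} and Fatou's lemma, and let $M\to p^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $\sigma\ge1$. Let $\phi$ start in $0$, and let $\dd Z=(\Delta-\sigma)Z\,\dd t+\sigma\dd W$ with $Z(0)=0$. Then $\E Z^2\le C\sigma^{3/2}$. For $v=\phi-Z$, translation invariance and Young's inequality give $\frac{\dd}{\dd t}\E v^2\le-c\E v^4+C\sigma^3$. Hence $\E\phi^2\le C\sigma^{3/2}$. By Lemma~\ref{lem:path}(a), this holds after one step for all initial profiles.

Now \eqref{eq:girs} yields $\E D_{n,n+2}v(x)\le C\sigma^{-1/4}\|v\|_1$. For $v$ supported in one cell, we use this within distance $r$ of the cell, and the bound by $q*q$ beyond. Thus
\[
\E\|D_{n,n+2}v\|_1\le C(r\sigma^{-1/4}+r^{-\alpha})\|v\|_1\le\tfrac12\|v\|_1
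\]
if first $r$ and then $\sigma$ are large. Interpolating linearly between $\phi_n^-$ and $\phi_n^+$ and using translation invariance, we get $\E(\phi^+_{n+2}-\phi^-_{n+2})(0)\le\frac12\E(\phi^+_n-\phi^-_n)(0)$. By periodicity both sides vanish.
\end{proof}

\subsection{Scales and typical noise}

From now on $A<\Ac$. We fix a perfect square $\gamma$, large depending on $\alpha$, and set $K=\gamma^{20}$ and $n_*=8\gamma$. Then we take $\sigma$ small, and define for $k\ge0$
\[
\ell_0=\lceil1/\sigma\rceil\;,\quad\ell_{k+1}=\ell_k^\gamma\;,\quad r_k=\ell_k^{\sqrt\gamma}\;,\quad\tau_k=\ell_k^4\;,\quad h_k=r_k^{-\alpha/2}\;.
\]
At level $k$, defects have size $\ell_k$, are counted in windows of radius $r_k$, and heal within time $\tau_k$. Errors of size $h_k$ are tolerated. We constantly use that $\ell_k^C\ll r_k$ and $r_k^C\ll\ell_{k+1}$.

Let $I_k=I(0,\ell_{k+13})$, and let $\omega_k$ be the weight of Lemma~\ref{lem:path}(c) with $l=\ell_{k+13}$. Set $\beta_k=(\sigma\log\ell_k)^{1/2}$ and $B_k=C_0(1+\beta_k)$, with $C_0$ large. Let $\cN_k$ be the event that in each of the first $\ell_{k+13}$ steps, the stochastic convolution is bounded by $\beta_k\omega_k$. We require the same when the noise is restricted to any subinterval of $I_k$ with integer endpoints. Gaussian tail bounds give $\P(\cN_k^c)\le\ell_k^{-c/\sigma}$.

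\begin{lemma}\label{lem:noise}
On $\cN_k$, the following hold for $0\le n<\ell_{k+13}$, $x\in I_k$ and $h\in(0,1]$.
\begin{enumerate}
\item[(a)] $|\Phi_n\psi|\le\frac12B_k\omega_k$ on $\R$ for every $\psi$.
\item[(b)] Restricting the noise to one of the above subintervals containing $I(x,r)$ changes $\Phi_n\psi(x)$ by at most $CB_kr^{-\alpha}$. Replacing $J$ by $J1_{[-R,R]}$ changes it by at most $CB_kR^{-\alpha/2}$.
\item[(c)] If $\psi\ge\psi'$ are bounded by $2B_k\omega_k$, then
\[
\Phi_n\psi(x)-\Phi_n\psi'(x)\ge\ell_k^{-1/2}\int_{I_k}J(x-y)(\psi-\psi')(y)\,\dd y\;.
\]
For such $\psi$, adding $h$ to the forcing increases $\Phi_n\psi(x)$ by at least $h\ell_k^{-1/2}$.
\item[(d)] If $|\psi|\le B_k$, then $\Phi_n\bigl(\psi(\cdot-h/\ell_k)\bigr)(x)\le\Phi_n(\psi+h)(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path}, solutions are bounded by $C\beta_k\omega_k+Ct^{-1/2}$, which gives (a). For the first part of (b), repeat the proof of Lemma~\ref{lem:path}(b) with this bound. For the second, treat the omitted part of $\cJ$ as a source in \eqref{eq:diff}.

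In (c), we have $V\ge-CB_k^2$ near $I_k$. In the Feynman--Kac formula, keep only paths with one jump (no jump, for the second claim) whose Brownian part stays bounded. The claims follow since $\e^{-CB_k^2}\ge c\exp(-C\sigma\log\ell_k)$.

For (d), let $u_0=\psi(\cdot-y)-\psi$, so that $|\e^{t\Delta}u_0|\le CB_kyt^{-1/2}$. The function $u-\e^{t\Delta}u_0$ solves \eqref{eq:diff} with source $(V+\cJ)\e^{t\Delta}u_0$. Hence $|u(\Theta,x)|\le CB_k^3y$. For $y=h/\ell_k$, this is less than the gain $ch\ell_k^{-1/2}$ provided by (c).
\end{proof}

Arguments at level $k$ are carried out on $\cN_k$, centred at the relevant point and time. Since $c/\sigma$ exceeds all other exponents, we absorb $\P(\cN_k^c)$ in the error terms without further mention.

We also use the \emph{truncated dynamics} $\hat\Phi_n$, with kernel $J1_{[-R,R]}$. It has the same symmetries and satisfies the estimates above, with its own kernel in (c), uniformly in $R\ge1$. In addition, it has the finite-speed property
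\begin{equation}\label{eq:speed}
\int q(x)\,\e^{|x|/R}\,\dd x\le C\;.
\end{equation}

\section{Proofs: the multiscale induction}\label{sec:multi}

\subsection{Classes of profiles and induction hypotheses}

Fix $b_0<1/\sqrt3<b$ and $\eta>0$ such that $u-u^3>A$ on $[b_0,b+4\eta]$.

An adapted sequence of profiles $(\phi_n)$ is a \emph{super-orbit on $I$ with tolerance $h$} if $\phi_{n+1}\ge\Phi_n\phi_n-h$ on $I$. Sub-orbits are defined symmetrically, and an \emph{orbit} is both. Nothing is required outside $I$. If such an inequality is only known on $\cN_k$, we enforce it by truncation at each step, which changes nothing on $\cN_k$.

Let $\Phi^{x,k}_m$ be the map obtained from $\Phi_m$ by setting the initial profile to zero outside $I(x,5r_k)$, and the noise to zero outside $I(x,6r_k)$. The \emph{lower chain} at $x\in\mathbb Z$ is the Markov chain
\[
\chi_{m+1}=\Phi_m^{x,k}\chi_m-h_k-C_1 1_{\R\setminus I(x,4r_k)}\;,
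\]
with $C_1$ large. By Lemmas~\ref{lem:path}(a,b) and~\ref{lem:noise}(b), it has two properties on $\cN_k$. It is a super-orbit on $I(x,4r_k)$ with tolerance $2h_k$. Also, a super-orbit on $I(x,5r_k)$ with tolerance $h_k/2$ that starts above the chain on that interval stays above it there.

\begin{definition}
Let $\psi$ be a profile at time $n$, and let $x\in\mathbb Z$.
\begin{itemize}
\item For $k\le7$, $\psi$ is \emph{$k$-plus}, and also \emph{$k$-calm}, at $x$ if $\psi\ge b$ on $I(x,1)$.
\item For $k\ge8$, $\psi$ is \emph{$k$-plus} at $x$ if the integers of $I(x,r_k)$ at which it is not $(k-1)$-plus can be covered by $n_*$ intervals of length $\ell_k$. It is \emph{$k$-calm} at $x$ if the same holds for the integers at which it is not $(k-1)$-safe.
\item For $k\ge0$, $\psi$ is \emph{$k$-safe} at $x$ if, with probability at least $1-\ell_k^{-K/2}$, the lower chain at $x$ started in $\psi$ is $k$-calm at $x$ at all times $n,\dots,n+\tau_k$.
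\end{itemize}
A property holds \emph{on} an interval if it holds at all its integer points. The symmetry \eqref{eq:sym} defines the mirror notions, such as \emph{$k$-minus}.
\end{definition}

The basic notion is $k$-plus. The other two serve to exclude profiles that are about to leave this class. By induction, safe implies calm and calm implies plus. All three properties are increasing in $\psi$. Being plus or calm at $x$ depends on $\psi$ only on $I(x,2r_k)$, and being safe only on $I(x,5r_k)$. For $j<k$, a profile that is $j$-plus on an interval is $k$-plus at distance $2r_k$ from its ends. Furthermore,
\begin{equation}\label{eq:density}
\text{if $\psi$ is $k$-plus on $I$ and $|I|\ge r_k$, then $\psi\ge b$ on at least $\tfrac9{10}$ of $I$.}
\end{equation}
Indeed, cut $I$ into pieces of length between $r_k/2$ and $r_k$. In each piece, discard the $n_*$ exceptional intervals and the gaps shorter than $r_{k-1}$, and iterate. The discarded fraction is at most $C\sum_in_*\ell_i/r_i$.

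\begin{prop}\label{prop:ind}
If $\sigma$ is small enough, statements $(\mathrm H_k)$, $(\mathrm M_k)$ and $(\mathrm N_k)$ below hold for all $k\ge0$.
\end{prop}

In these statements, probabilities are conditional on the past at the initial time. We often take this time to be $0$, and we use mirror images freely.

\medskip\noindent\textbf{$(\mathrm H_k)$ Healing.}
Let $\phi$ be a super-orbit on $I(x,4r_k)$ with tolerance $2h_k$, and let $\phi_0$ be $k$-plus on $I(x,2r_k)$. Then, for $\tau_k\le m\le4\tau_k$,
\begin{enumerate}
\item[(i)] $\phi_m$ is $k$-calm at $x$ with probability at least $1-\ell_k^{-K}$;
\item[(ii)] if $k\ge8$, $\phi_m$ is $(k-1)$-safe on $I(x,r_k)$ with probability at least $1-\ell_{k-1}^{-K/4}$.
\end{enumerate}

\noindent\textbf{$(\mathrm M_k)$ Loss of memory.}
Consider the truncated dynamics with $R\ge\ell_{k+11}$. Call the cell $x$ \emph{$k$-pure} if the profile is $k$-calm on $I(x,2r_k)$, or has the mirror property. Let $P^k_n$ be multiplication by the indicator of the $k$-pure cells of $\phi_n$, and let $U^k_{n,m}=D_{m-1}P^k_{m-1}\cdots D_nP^k_n$. Then, for every initial profile and every $v\ge0$,
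\[
\E\|U^k_{0,t}v\|_1\le\ell_k^{10}\,2^{-t/(4\tau_k)}\|v\|_1\;.
\]

\noindent\textbf{$(\mathrm N_k)$ Fronts stay narrow.}
There are integers $w_k\le\ell_{k+1}$ and $s_k\in[\tau_k,\ell_{k+1}^3]$ with the following property, where $r=\ell_{k+1}^4$. Let $\phi$ be an orbit on $I(0,r)$ with tolerance $2h_{k+1}$. Let $\phi_0$ be $k$-plus on $[-r,0]$ and $k$-minus on $[w_k,r]$. Then, with probability at least $1-\ell_k^{-K/4}$, there is an integer $|X|\le\ell_{k+1}$ such that $\phi_{s_k}$ is $k$-plus on $[-r/2,X]$ and $k$-minus on $[X+w_k,r/2]$. Here $w_k\ge3$ is a constant for $k\le7$, and $w_k=\ell_{k+1}$ for $k\ge8$.

\medskip
We say that a \emph{$k$-failure} occurs at $(n,x)$ if $\phi_n$ is $k$-plus on $I(x,2r_k)$, but the lower chain at $x$ started in $\phi_n$ is not $k$-safe at $x$ at some time in $[n+\tau_k,n+2\tau_k]$. Given $\phi_n$, this event depends only on the noise in the box $[n,n+2\tau_k]\times I(x,6r_k)$. Applying $(\mathrm H_k)$(i) to the chain and using Markov's inequality, we find
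\begin{equation}\label{eq:fail}
\P\{\text{$k$-failure at }(n,x)\mid\phi_n\}\le C\tau_k^2\,\ell_k^{K/2}\ell_k^{-K}\le\ell_k^{-K/3}\;.
\end{equation}
Iterating the comparison with lower chains gives the following fact.

\medskip\noindent\textbf{Cone property.}
Let $\phi$ be a super-orbit on $[y,z]$ with tolerance $h_k/2$, and let $\phi_0$ be $k$-plus on $[y,z]$. If $m\ge\tau_k$ and no $k$-failure occurs in $[0,m-\tau_k]\times[y,z]$, then $\phi_m$ is $k$-safe on $[y+10r_km,z-10r_km]$. The same holds for $\Phi_{m-1}\phi_{m-1}$ in place of $\phi_m$.

\medskip
In particular, the solution started in $b$ is, with positive probability, both $k$-safe at $x$ and bounded by $B_k$ near $x$ at time $\tau_k$. By monotonicity, \emph{the constant profile $B_k$ is $k$-safe}.

\subsection{The first levels}

Let $k\le7$, so that $\beta_k\to0$ as $\sigma\to0$. The constant-in-space noiseless solution started in $b$ stays above $b$, and ends each step strictly above $b$. By Lemma~\ref{lem:path}(b,c), on $\cN_k$, an interval on which a super-orbit is at least $b$ loses a bounded length per step. This proves $(\mathrm H_k)$.

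Let $v\ge0$ be supported in a pure cell $y$. On $\cN_k$, we have $1-3\phi^2\le-c$ on $I(y,r_k)$ during the next step. The mass of the linearised solution outside this interval is at most $Cr_k^{-\alpha}\|v\|_1$. Since $\Delta+\cJ$ conserves mass, $\E\|D_0P_0^kv\|_1\le(1-c)\|v\|_1$. This proves $(\mathrm M_k)$.

Finally, let $w_*,s_*$ be as in Lemma~\ref{lem:det}. Over $s_*$ steps, an orbit stays within $\eta$ of the noiseless solution, except within a bounded distance of the ends of the window. Applying Lemma~\ref{lem:det} $\tau_k$ times proves $(\mathrm N_k)$, with $w_k=w_*$ and $s_k=\tau_ks_*$.

\subsection{Loss of memory}

\begin{lemma}\label{lem:M}
For $k\ge8$, $(\mathrm H_{k-1})$, $(\mathrm H_k)$ and $(\mathrm M_{k-1})$ imply $(\mathrm M_k)$.
\end{lemma}

\begin{proof}
Let $t_*=4\tau_k$ and $d=r_k/(2t_*)$. Let $\tilde D_n$ be the part of the kernel of $D_n$ with $|x-y|\le d$. Take $v\ge0$ of mass one, supported in a $k$-pure cell $y$, say with positive sign. For $i\le t_*$, the function $\tilde D_{0,i}v$ is supported in $I(y,r_k/2+1)$.

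We first estimate $e_i=\E\|(1-P^{k-1}_i)\tilde D_{0,i}v\|_1$. On $I(y,r_k)$, the initial profile is $(k-1)$-safe outside $n_*$ intervals of length $\ell_k$. For $x$ in the above support, consider the decreasing event that $\phi_i$ is not $(k-1)$-calm on $I(x,2r_{k-1})$. It has probability at most $\ell_{k-1}^{-K/4}$ in two cases.
\begin{itemize}
\item The point $x$ is at distance at least $\ell_k^6$ from the exceptional intervals. Here we use the definition of safety for $i\le\tau_{k-1}$, and \eqref{eq:fail} with the cone property afterwards.
\item We have $i\ge\tau_k$. Here we use $(\mathrm H_k)$(ii).
\end{itemize}
By \eqref{eq:rare}, and trivially for $i\le1$, it follows that $e_i\le\ell_k^7$ for all $i\le t_*$, and $e_i\le\ell_{k+1}^{-1}$ for $\tau_k\le i\le t_*$.

Decomposing at the last visit to a cell that is not $(k-1)$-pure, we have
\[
\tilde D_{0,t}\le U^{k-1}_{0,t}+\sum_{i<t}U^{k-1}_{i+1,t}D_i(1-P^{k-1}_i)\tilde D_{0,i}\;.
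\]
By $(\mathrm M_{k-1})$ and the Markov property, $\E\|\tilde D_{0,t}v\|_1$ is at most $\ell_k^8$ for $t\le t_*$, and at most $\frac14$ for $t=t_*$.

Let $a(t)$ be the supremum of $\E\|U^k_{n,n+t}v\|_1/\|v\|_1$ over $n$, $v$ and initial profiles. Let $\tilde a(t)$ be the analogous quantity for $\tilde D_{n,n+t}P^k_n$. Decomposing at the first displacement exceeding $d$ gives
\[
a(t)\le\tilde a(t)+Cd^{-\alpha}\sum_{i<t}\tilde a(i)\,a(t-1-i)\;.
\]
Since $d^\alpha\ge\ell_k^{30}$, we obtain $a(t)\le2\ell_k^8$ for $t\le t_*$, and $a(t_*)\le\frac12$. The claim follows because $a$ is submultiplicative.
\end{proof}

\subsection{A martingale coordinate for a front}

Fix $j$, and assume $(\mathrm H_j)$ and $(\mathrm M_j)$. Set
\[
B=B_j\;,\qquad N=\ell_{j+10}\;,\qquad R=\ell_{j+11}\;,\qquad\Lambda=\ell_{j+12}\;,
\]
and let $\hat\Phi$ be truncated at $R$. We call a quantity \emph{negligible} if it is bounded by $\ell_{j+13}^C\ell_j^{-K/20}$. It is then at most $\ell_{j+14}^{-1}$.

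A \emph{front of width $w$ at $X$} is a profile bounded by $B$ that is $j$-safe on $(-\infty,X-w]$ and has the mirror property on $[X+w,\infty)$. Unless stated otherwise, $w=\ell_{j+1}^5$. An example is $\theta_X=B\operatorname{sign}(X-\cdot)$. A \emph{near-front} is a profile within uniform distance $h_{j+1}$ of a front.

\begin{lemma}\label{lem:F}
There exist $\lambda=\ell_{j+1}^C$ and nondecreasing functionals $F_n$, bounded by $2\Lambda$, such that $F_n(\psi)=\E F_{n+1}(\hat\Phi_n\psi)$. Among profiles bounded by $2B\omega_j$, their dependence on the values outside $I(0,2\Lambda)$ is negligible. For $0\le n\le N/2$ and $|X|\le N$, they have the following properties.
\begin{enumerate}
\item[(a)] For near-fronts $\psi,\psi'$ at $X$,
\[
|F_n(\psi)-F_n(\psi')|\le\lambda\int|\psi-\psi'|(y)\,\jb{y-X}^{-1-\alpha}\dd y+\Lambda^{-2}\;.
\]
\end{enumerate}
For a front $\psi$ at $X$:
\begin{enumerate}
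\item[(b)] $F_n(\psi)$ lies within $\lambda$ of the segment with endpoints $cX$ and $4X$;
\item[(c)] $F_n(\psi+h1_{I(X,\ell_{j+2})})\ge F_n(\psi)+h/\lambda$ for $\Lambda^{-1}\le h\le h_{j+1}$;
\item[(d)] $\E\bigl(|F_{n+1}(\hat\Phi_n\psi)-F_n(\psi)|-\lambda\bigr)_+$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\phi$ follows the truncated dynamics, and $\lambda_1,\lambda_2,\dots$ are of the form $\ell_{j+1}^C$. Let $\rho(x)=(1-|x|/\Lambda)_+$, and define
\[
H^M_n(\psi)=\E\Bigl[\int\rho(x)\tanh\phi_M(x)\,\dd x\Bigm|\phi_n=\psi\Bigr]\;,\qquad F_n=H_n^N+H_n^{N+1}\;.
\]
Monotonicity and the martingale property are clear. The assertion on distant values follows from \eqref{eq:speed}, since $\Lambda\gg RN$. Translating $\psi$ by $y$ amounts to translating $\rho$, and therefore changes $H^M_n$ by at most $2|y|$. In Steps 1 to 4, $M\in\{N,N+1\}$ is omitted from the notation, $n\le3N/4$, and all widths lie between $\ell_{j+1}^5$ and $2\ell_{j+1}^5$.

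\smallskip\noindent\emph{Step 1: evolution of a near-front.}
Let $\phi_n$ be a near-front of width $w$ at $X$. Replacing $\phi_n$ by the nearby front, we obtain an orbit with tolerance $h_j/2$. By the definition of safety, \eqref{eq:fail} and the cone property, the following holds with probability at least $1-\ell_j^{-K/4}$. For $n<m\le N+1$, the profile $\phi_m$ is $j$-calm, with the appropriate sign, at all $x\in I(0,5\Lambda)$ with $|x-X|\ge w+10r_j(m-n)$. For $m\ge n+\tau_j$ it is $j$-safe there. In the latter case, replacing $\phi_m$ by $\theta_X$ outside $I(0,4\Lambda)$ yields a front of width $w+10r_j(m-n)$, and changes $H_m$ negligibly.

\smallskip\noindent\emph{Step 2: spatial decay.}
Let $s=\ell_j^6$. Let $\kappa(y)$ be the supremum of $\E\|1_{I(X,2w)}U^j_{i,i+t}v\|_1$ over $i$, $t\le s$, initial profiles, and $v\ge0$ of mass one in the cell $y$. Then $\kappa\le\ell_j^{10}$ by $(\mathrm M_j)$, and $\Sigma=\sum_y\kappa(y)$ is finite by the bound on $q$.

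If $|y-X|\ge8(w+s)$, one of the steps must have a displacement of at least $|y-X|/(2s)$. For that step the kernel is bounded by $C(|y-X|/s)^{-1-\alpha}$. The Markov property gives
\[
\kappa(y)\le Cs\,\ell_j^{10}\,(|y-X|/s)^{-1-\alpha}\,\Sigma\;.
\]
For a suitable $\lambda_1$, the cells with $|y-X|\ge\lambda_1$ thus contribute at most $\Sigma/2$ to $\Sigma$. Hence $\Sigma\le C\lambda_1\ell_j^{10}$, and $\kappa(y)\le\lambda_2\jb{y-X}^{-1-\alpha}$ for all $y$.

\smallskip\noindent\emph{Step 3: the oscillation controls the derivative.}
Let $\Omega(n,w)$ be the supremum of $|H_n(\psi)-H_n(\theta_X)|$ over fronts $\psi$ of width $w$ at $X$. Put $n'=n+s+2$ and $\Omega'=1+\Omega(n',w+\ell_{j+1})$. We claim that for a near-front $\psi$ of width $w$, and $v\ge0$ of mass one in a cell $y\in I(0,2\Lambda)$,
\begin{equation}\label{eq:grad}
0\le\partial_vH_n(\psi)\le\lambda_3\,\Omega'\,\jb{y-X}^{-1-\alpha}\;.
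\end{equation}
Write the identity of $\R$ as $g_0+g_1$, with $g_0,g_1$ smooth and nondecreasing, $|g_0|\le2\Omega'$, and $g_1=0$ on $[-\Omega',\Omega']$. With $Y=H_{n'}(\phi_{n'})-H_{n'}(\theta_X)$, the function $H_n$ equals $\E g_0(Y)+\E g_1(Y)$ up to a constant. By Step 1, $g_1(Y)$ has negligible $L^2$-norm. By \eqref{eq:girs}, its contribution to the derivative is negligible.

Let $G_i(\phi_i)=\E[g_0(Y)\mid\phi_i]$. By \eqref{eq:girs}, $\partial_uG_i\le C\sigma^{-1}\Omega'\|u\|_1$ at \emph{every} profile, for $i\le n+s$. Decomposing at the first visit to a cell that is not $j$-pure, we get
\[
\partial_vG_n(\psi)\le C\sigma^{-1}\Omega'\Bigl[\E\|U^j_{n+1,n+s}D_nv\|_1+\sum_{i=n+1}^{n+s-1}\E\|(1-P_i^j)U^j_{n+1,i}D_nv\|_1\Bigr]\;.
\]
The first term is negligible by $(\mathrm M_j)$. In each term of the sum, we distinguish three regions.
\begin{itemize}
\item The interval $I(X,2w)$ contributes at most $C\lambda_2\jb{y-X}^{-1-\alpha}$, by Step 2 and $D_nv\le q*v$.
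\item Elsewhere in $I(0,3\Lambda)$, a cell is pure outside a monotone event of probability at most $\ell_j^{-K/4}$, by Step 1. These cells contribute a negligible amount, by \eqref{eq:rare}, or by $D_nv\le q*v$ if $i=n+1$.
\item The complement of $I(0,3\Lambda)$ is negligible by \eqref{eq:speed}.
\end{itemize}
This proves \eqref{eq:grad}.

\smallskip\noindent\emph{Step 4: the derivative controls the oscillation.}
Let $\psi$ be a front of width $w$, and let $r\ge w$. The profile $\psi\vee\theta_{X-r}$ differs from $\psi$ only to the left of $X-r$. All profiles between the two are fronts. By monotonicity and \eqref{eq:grad},
\[
H_n(\theta_X)-2r\le H_n(\theta_{X-r})\le H_n(\psi\vee\theta_{X-r})\le H_n(\psi)+CB\lambda_3r^{-\alpha}\Omega'+1\;.
\]
The opposite bound is symmetric. For a suitable $r=\lambda_4$ we obtain
\[
\Omega(n,w)\le3\lambda_4+\tfrac12\Omega(n',w+\ell_{j+1})\;.
\]
We iterate this $\ell_j$ times and use $\Omega\le2\Lambda$. It follows that $\Omega(n,w)\le7\lambda_4$ for $n\le2N/3$ and $w\le\frac32\ell_{j+1}^5$.

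Two near-fronts $\psi,\psi'$ are joined by two segments of near-fronts, through the profile equal to $\psi\vee\psi'$ to the left of $X$ and to $\psi\wedge\psi'$ to its right. Integrating \eqref{eq:grad} along them gives (a), with some constant $\lambda_5$. By Step 1, $F_{n+\tau_j}(\phi_{n+\tau_j})$ lies within $15\lambda_4$ of a constant, up to a negligible probability. Taking conditional expectations gives (d).

\smallskip\noindent\emph{Step 5: symmetry.}
The profile $\theta_0$ is odd. Combining \eqref{eq:sym} with $x\mapsto-x$ gives $H_n^{N+1}(\theta_0)=-H_{n-1}^N(\theta_0)$. Therefore
\[
F_n(\theta_0)=H^N_n(\theta_0)-H^N_{n-1}(\theta_0)\;.
\]
By Steps 1 and 4, both terms lie within $8\lambda_4$ of $H^N_{n+\tau_j}(\theta_0)$. Thus $|F_n(\theta_0)|\le16\lambda_4$ for all $n\le N/2$. This is the cancellation of the front velocity.

\smallskip\noindent\emph{Step 6: translations.}
For a front $\psi$ at $X$ and $0\le y\le N$,
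\[
F_n(\psi(\cdot-y))-F_n(\psi)=\E\int[\rho(x+y)-\rho(x)]\,[\tanh\phi_N+\tanh\phi_{N+1}](x)\,\dd x\;.
\]
The first bracket is bounded by $y/\Lambda$. It equals $y/\Lambda$ on $(-\Lambda,-y)$ and $-y/\Lambda$ on $(0,\Lambda-y)$. By Step 1, \eqref{eq:density} and $\tanh b>\frac12$, the right-hand side lies between $cy$ and $4y$. Together with Steps 4 and 5, this proves (b).

By Lemma~\ref{lem:noise}(d), it also gives $F_n(\psi+h)\ge F_n(\psi)+ch/\ell_j$. By (a), removing the increment $h$ outside $I(X,\ell_{j+2})$ costs at most $C\lambda_5h\ell_{j+2}^{-\alpha}+\Lambda^{-2}$. This is much less than $h/\ell_j$, which proves (c).
\end{proof}

\subsection{Motion of the ends of an interval}

Let $k=j+7$. For $r_k^2\le L\le\ell_{k+1}^2$ we set
\[
\bar L=L\,\ell_{j+3}\;,\qquad T=\lceil L^{1+\alpha}\ell_{j+2}\rceil\;.
\]
Because $\alpha<1$ and $\gamma$ is large,
\begin{equation}\label{eq:alpha}
\lambda\ell_j\sqrt T+CB\lambda T\bar L^{-\alpha}\le L/\ell_{j+2}^2\;.
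\end{equation}
The first term will bound the fluctuations of a front, and the second the effect of distant regions.

Consider a super-orbit $\xi$, a point $x_+$, and an interval $Z\subset[x_++L/4,x_++L]$ of length $L/3$. We call the time $n$ \emph{favourable} if $\xi_n\ge0$ on at least half of $Z$, or if $\xi_{n+1}\ge\Phi_n\xi_n+L^{-\alpha}$ within distance $4L$ of $Z$.

\begin{lemma}\label{lem:edge}
Assume $(\mathrm H_j)$, $(\mathrm M_j)$ and $(\mathrm N_j)$. Let $\bar L\le x_+-x_-\le\ell_{k+3}$. Let $\xi$ be a super-orbit on $I=[x_--L^3,x_++L^3]$ with tolerance $2h_{k+1}$, such that $\xi_0$ is $j$-plus on $[x_-,x_+]$. Put $\epsilon=L/\ell_{j+2}$. Then, up to a negligible probability, the following hold for all $n\in[2\tau_j,T]$.
\begin{enumerate}
\item[(a)] $\xi_n$ is $j$-plus on $[x_-+\epsilon,x_+-\epsilon]$.
\item[(b)] If at least $T/\ell_{j+1}$ times before $n$ are favourable, then $\xi_m$ is $j$-plus on $[x_-+\epsilon,x_++L/6]$ for some $m\le n$.
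\end{enumerate}
\end{lemma}

\begin{proof}
Take $x_+=0$. We discard the first $\tau_j$ steps. By the cone property this costs a length $10r_j\tau_j\ll\epsilon$, and we may then assume $\xi_n\ge-B$ on $I$ for all $n$.

\smallskip\noindent\emph{Step 1: a comparison process.}
Let $\zeta_0$ equal $\xi_0\wedge b$ on $[x_-,x_+]$, and $-B$ elsewhere. Let $g=L^{-\alpha}/\ell_j$. Set $g_n=g1_{I(0,2L)}$ if $\Phi_n\zeta_n+g\le\xi_{n+1}$ on $I(0,2L)$, and $g_n=0$ otherwise. Define
\[
\zeta_{n+1}=(\Phi_n\zeta_n+g_n)\wedge\xi_{n+1}\ \text{ on }I\;,\qquad\zeta_{n+1}=-B\ \text{ outside }I\;.
\]
Then $|\zeta_n|\le B$, and $\zeta_n\le\xi_n$ on $I$. By Lemma~\ref{lem:path}(b),
\begin{equation}\label{eq:zeta}
|\zeta_{n+1}-\Phi_n\zeta_n-g_n|\le\bar L^{-\alpha}\qquad\text{on }I'=[x_--L^3/2,\,L^3/2]\;.
\end{equation}
Thus $\zeta$ is an orbit on $I'$ and a sub-orbit on $I(0,10\Lambda)$, with tolerance $h_{j+1}$.

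Initially $\zeta$ is $j$-plus on an island and $j$-minus outside it, apart from two layers of width $w_j$. Every $s_j$ steps, we apply $(\mathrm N_j)$ near both layers and the cone property elsewhere. Up to a negligible probability, this structure is reproduced until time $T$, as long as the island is longer than $\bar L/2$. The layers move by at most $T\ell_{j+1}\ll L^3$, so they stay well inside $I'$.

Let $X_n$ be the position of the right layer at the last multiple of $s_j$. For $n\ge\tau_j$, the cone property shows that $\zeta_n$ and $\Phi_{n-1}\zeta_{n-1}$ are $j$-safe, with the appropriate sign, at all points of $I(0,9\Lambda)$ at distance at least $\ell_{j+1}^4$ from the layers. Let $\nu$ be the first time at which this description fails, or at which a layer has moved inwards by more than $L$.

\smallskip\noindent\emph{Step 2: the coordinate of the right layer.}
For $\tau_j\le n<\nu$, let $\psi_n$ equal $B$ to the left of $X_n-\bar L/4$, and $\zeta_n$ elsewhere. This is a front at $X_n$. If $n+1<\nu$, let $\psi'$ equal $\Phi_n\zeta_n$ on $[X_n-\bar L/8,5\Lambda]$, and $\theta_{X_n}$ elsewhere. Both $\psi'$ and $\psi_{n+1}$ are fronts at $X_n$ at time $n+1$.

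By Lemmas~\ref{lem:path}(b) and~\ref{lem:noise}(a,b), we have $\hat\Phi_n\psi_n\le\psi'+C\bar L^{-\alpha}$ on $I(0,2\Lambda)$. By \eqref{eq:zeta}, $\psi_{n+1}$ is within $\bar L^{-\alpha}$ of $\psi'+g_n$ on $I(X_n,\bar L/8)$. Lemma~\ref{lem:F}(a,c) therefore gives
\begin{equation}\label{eq:drift}
F_{n+1}(\psi_{n+1})\ge F_n(\psi_n)+\delta_n-CB\lambda\bar L^{-\alpha}+\frac g\lambda\,1_{\{g_n\ne0,\ |X_n|\le L\}}\;,
\end{equation}
where $\delta_n=F_{n+1}(\hat\Phi_n\psi_n)-F_n(\psi_n)$.

The variables $\delta_n1_{\{n<\nu\}}$ are martingale increments. By Lemma~\ref{lem:F}(d), truncating them at $\pm\lambda$ changes them negligibly in conditional mean. By Azuma's inequality, their partial sums up to time $T$ stay above $-\lambda\ell_j\sqrt T$, up to a negligible probability. Summing \eqref{eq:drift} and using \eqref{eq:alpha} and Lemma~\ref{lem:F}(b), we find $X_n\ge-CL/\ell_{j+2}^2$ for $n<\nu$, $n\le T$. The same argument applies to the left layer. Hence $\nu>T$ up to a negligible probability, and (a) follows from $\xi\ge\zeta$.

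\smallskip\noindent\emph{Step 3: favourable times.}
Suppose that $n\ge\tau_j$ is favourable and $X_n\le L/5$. Then $\zeta_n$ is $j$-minus on $Z$. If $\xi_n\ge0$ on half of $Z$, then \eqref{eq:density} gives $\xi_n\wedge B-\zeta_n\ge b$ on two fifths of $Z$. Lemmas~\ref{lem:noise}(c) and~\ref{lem:path}(b) yield
\[
\xi_{n+1}\ge\Phi_n\zeta_n+c\ell_j^{-1/2}L^{-\alpha}-\bar L^{-\alpha}\qquad\text{on }I(0,2L)\;.
\]
The same bound is immediate for the second kind of favourable time. In both cases $g_n\ne0$.

If $X$ stayed below $L/5$ during $T/\ell_{j+1}$ favourable times, the last term of \eqref{eq:drift} would add up to at least $L\ell_{j+2}/(2\lambda\ell_j\ell_{j+1})\gg L$. This contradicts Lemma~\ref{lem:F}(b), and proves (b).
\end{proof}

The error probability in this lemma is too large for use at level $k+1$. We improve it by restarting, relying on level $k$ to bridge the interruptions.

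\begin{prop}\label{prop:edge}
Assume $(\mathrm H_i)$ for $i\le k$, as well as $(\mathrm M_j)$ and $(\mathrm N_j)$. Let $2\bar L\le x_+-x_-\le\ell_{k+3}$ and $Z=[x_++L/3,x_++2L/3]$. Let $\xi$ be a super-orbit on $I=[x_--2L^3,x_++2L^3]$ with tolerance $2h_{k+1}$, such that $\xi_0$ is $k$-plus on $[x_-,x_+]$. Outside an event of probability $\ell_{k+1}^{-2K}$, the following hold for every $n\in[\tau_k,T]$ such that no $k$-failure occurs in $[0,n]\times I$.
\begin{enumerate}
\item[(a)] $\xi_n$ is $k$-safe on $[x_-+L/100,x_+-L/100]$.
\item[(b)] If $n=T$ and at least $T/3$ earlier times are favourable, then $\xi_T$ is $k$-safe on $[x_-+L/100,x_++L/10]$.
\end{enumerate}
\end{prop}

\begin{proof}
We proceed in rounds. A round starts at a stopping time at which $\xi$ is $k$-plus on a known interval. We first apply $(\mathrm H_i)$(ii) for $i=k,k-1,\dots,(j\vee7)+1$. Up to a negligible probability, this makes $\xi$ $j$-plus after a fixed delay of at most $2\tau_k$, at the cost of a length $3r_k$ at each end. We then apply Lemma~\ref{lem:edge}.

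The round ends \emph{badly} as soon as one of these conclusions is violated. It ends \emph{successfully} when, for the first time, the interval on which $\xi$ is $j$-plus extends to $x_++L/7$. After a success, we continue from the extended interval and use only part (a) of the lemma.

In either case, at most $3\tau_k$ steps before the end, $\xi$ was $k$-plus on an interval whose ends had receded by at most $\epsilon+5r_k$ during the round. We start the next round $\tau_k$ steps after the end, on this interval shortened by $40r_k\tau_k\le\epsilon$ on each side. If $\xi$ is not $k$-plus there, the cone property shows that a $k$-failure has occurred, and we stop.

Each round ends badly with conditional probability at most $\ell_{j+14}^{-1}$. The probability of $K$ bad endings is thus far below $\ell_{k+1}^{-2K}$. With fewer bad endings, the total recession is at most $CK\epsilon\ll L/100$. Moreover, the times at which $\xi$ is known to be $k$-plus are at most $4\tau_k$ apart. The cone property gives (a).

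Under the hypothesis of (b), suppose that there is no success before time $T-10\tau_k$. Then one of the at most $K$ applications of Lemma~\ref{lem:edge} covers $T/(4K)>T/\ell_{j+1}$ favourable times without being violated. This is impossible, since $\frac16-\frac1{100}>\frac17$. After the success, the right end recedes by less than $L/100$, which gives (b).
\end{proof}

\subsection{Closing the induction}

\begin{lemma}\label{lem:N}
For $k\ge8$, the hypotheses of Proposition~\ref{prop:edge} on levels $i\le k$ imply $(\mathrm N_k)$.
\end{lemma}

\begin{proof}
Take $w_k=L=\ell_{k+1}$ and $s_k=T$. By \eqref{eq:fail}, we may exclude $k$-failures of either sign. Apply Proposition~\ref{prop:edge} to $[-2r/3,0]$, and its mirror image to $[L,2r/3]$. In both cases $Z=[L/3,2L/3]$. At each time, $\phi_n\ge0$ on half of $Z$ or $\phi_n\le0$ on half of $Z$. So at least half of the times are favourable for one of the two sides. That side advances by $L/10$, while the other recedes by at most $L/100$. We may thus take $X=\pm\lfloor L/10\rfloor$.
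\end{proof}

\begin{lemma}\label{lem:H}
For $k\ge7$, the hypotheses of Proposition~\ref{prop:edge} on levels $i\le k$ imply $(\mathrm H_{k+1})$.
\end{lemma}

\begin{proof}
Consider the $k$-failures in $[0,m]\times I(x,3r_{k+1})$. This region has fewer than $\ell_{k+2}$ integer points. If $n_*$ given points have disjoint noise boxes, we condition successively in the order of their starting times. By \eqref{eq:fail}, they all fail with probability at most $\ell_k^{-n_*K/3}$. Hence, except with probability
\[
(\ell_{k+2}\ell_k^{-K/3})^{n_*}\le\ell_{k+1}^{-2K}\;,
\]
all failures lie in $n_*$ boxes of duration $4\tau_k$ and width $24r_k$. We also exclude the exceptional events of Proposition~\ref{prop:edge}, for all starting times and all integers $x_\pm$ and $L$ that can occur. There are at most $\ell_{k+2}^4$ of them. The total excluded probability is less than $\ell_{k+1}^{-K}$, and the rest of the argument is deterministic.

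Split $[0,m]$ into at most $2n_*+1$ periods of length at least $\tau_k$. They alternate between \emph{quiet} periods, which contain no failure, and periods of length at most $Cn_*\tau_k$. We follow a family of \emph{defects}: these are intervals outside which the profile is $k$-plus at time $0$, and $k$-safe at the end of each period. We do so in a window that is initially $I(x,2r_{k+1})$ and loses a total length of at most $\ell_{k+1}^6\ll r_{k+1}$. Initially there are at most $2n_*$ defects, of length $\ell_{k+1}$.

During a period with failures, we add the spatial projections of the failure boxes to the defects. By the cone property, each defect grows by less than $r_k^2/2$. There are never more than $3n_*$ defects.

At the start of a quiet period, suppose that all defects have length at most $s$, with $s\ge r_k^2$. Put $L=20s$. As long as two defects are closer than $3\bar L$, merge them and multiply $L$ by $80\ell_{j+3}$. In the end, defects have length at most $L/20$ and are at least $3\bar L$ apart. If an outermost gap is shorter than that, we remove it from the window, together with the adjacent defect.

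Now apply Proposition~\ref{prop:edge} to each gap. By (a), the defects have length at most $L$ up to time $T$. For the gap to the left of a defect, the interval $Z$ lies well inside the next gap. By (a) and \eqref{eq:density}, all times from $\tau_k$ on are then favourable. By (b), all defects have disappeared at time $T$, if the period lasts that long. By the cone property, none reappears before the period ends.

Over all periods, these operations multiply lengths by at most $(80\ell_{k-4})^{5n_*(n_*+1)}\le\ell_k$. Thus always $L\le\ell_k\ell_{k+1}$ and $T\le\ell_{k+1}^3$. Since $m\ge\ell_{k+1}^4$, some quiet period is long enough to remove all defects. Those present at time $m$ stem from later failures. There are at most $n_*$ of them, of length at most $\ell_kr_k^2\le\ell_{k+1}$. This proves (i).

If no failure occurs at all, no defect is left at time $m$. This has probability at least $1-\ell_{k+2}\ell_k^{-K/3}$, which proves (ii).
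\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ind}]
The three statements hold for $k\le7$. Suppose that they hold up to a level $k\ge7$. Lemma~\ref{lem:H} gives $(\mathrm H_{k+1})$. Lemmas~\ref{lem:M} and~\ref{lem:N} then give $(\mathrm M_{k+1})$ and $(\mathrm N_{k+1})$. Every smallness condition on $\sigma$ is uniform in $k$, because $\ell_k\ge1/\sigma$.
\end{proof}

\section{Proofs: long-time behaviour}\label{sec:final}

\begin{lemma}\label{lem:descent}
Let $k\ge7$, and let $\phi$ be a super-orbit on $\R$ with tolerance $0$. Suppose that $\phi_0$ is $k$-plus on $I(0,\ell_{k+1}^6)$, and let $3\tau_k\le n\le\ell_{k+1}^5$. Then $\phi_n\ge b$ on $I(0,r_7)$ with probability at least $1-\sigma^2$.
\end{lemma}

\begin{proof}
Use the cone property up to time $n-\sum_{i=8}^k\tau_i$, and then $(\mathrm H_i)$(ii) for $i=k,\dots,8$. The error probabilities add up to at most $2\sum_{i\ge7}\ell_i^{-K/4}$.
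\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The constant $p_+(0)$ exceeds $b$, so it is $k$-plus everywhere for every $k$. Given $n\ge3\tau_7$, we apply Lemma~\ref{lem:descent} with the $k$ for which $3\tau_k\le n<3\tau_{k+1}$. For smaller $n$, we use the proof of $(\mathrm H_7)$. Thus for all $n$ and $x$, we have $\phi_n\ge b$ on $I(x,r_7)$ with probability at least $1-\sigma^2$.

Choose $n_0$ such that all constant-in-space noiseless solutions starting in $[b,\infty)$ stay within $\delta/2$ of $p_+$ after $n_0$ half-periods. Applying Lemma~\ref{lem:path}(b,c) from the time $n=\lfloor t/\Theta\rfloor-n_0$ gives \eqref{eq:main}. For $t<n_0\Theta$, Lemma~\ref{lem:path}(c) suffices.

The profile $\phi^+_n$ is a decreasing limit of profiles that dominate solutions started in $p_+$ at earlier times. So it is also at least $b$ on $I(x,r_7)$ with probability at least $1-\sigma^2$, and the same argument applies. We may assume $\delta\le\frac14$. The moment bound then gives $m(t)\ge p_+(t)-\delta-C\sqrt\sigma$, which is bounded away from zero.
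\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
By comparison we may assume $h\le1$. The biased solution $\xi$ is a super-orbit of \eqref{eq:SPDE} with tolerance $0$. Choose $k_0\ge7$ such that $h\ell_k^{-1/2}\ge r_k^{-2\alpha}$ for $k\ge k_0$.

At each step, whatever the past, there is a probability bounded away from zero that $\xi\ge b$ on $I(0,\ell_{k_0+1}^6)$ at the next step. Indeed, by Lemma~\ref{lem:path}(a) it suffices that the solution started in $0$ exceeds a large constant on this interval. This becomes likely if a large forcing with compact support is added, and such a forcing yields an equivalent law. The first time $\nu$ at which this happens therefore has a geometric tail, uniformly in the initial profile.

From time $\nu$ on, we apply Proposition~\ref{prop:edge} and its reflection repeatedly, starting at level $k=k_0$, with $L=r_k^2$. By Lemma~\ref{lem:noise}(c), all times but the first are favourable. Each application increases the radius of the $k$-plus interval by $L/10$, except with probability $\ell_k^{-K/4}$. After fewer than $\ell_{k+3}$ applications, the radius exceeds $2\ell_{k+2}^6$. The profile is then $(k+1)$-plus on $I(0,\ell_{k+2}^6)$, and we pass to level $k+1$. This schedule is deterministic, and all applications succeed with probability at least $1-\sigma^2$.

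For large $n$, consider the last application that starts at least $3\tau_k$ steps before $n$, where $k$ is its level. It starts at most $\ell_{k+1}^5$ steps before $n$. By Lemma~\ref{lem:descent}, $\xi_n\ge b$ on $I(0,r_7)$ with probability at least $1-2\sigma^2-o(1)$ as $n\to\infty$. We conclude as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Apply Theorem~\ref{thm:bias} to the unforced equation, for which $p_+=1$ and we may take $\Theta=1$. This defines $\sigma_*$. For the bias $h=A\delta/2$, there is a time $t_1$ such that $\P\{\phi(t_1,x)<1-\delta\}\le2\sigma$ for all initial profiles. If $\eps t_1\le\delta/2$ and $\cos(\eps t)\ge\delta$, the forcing in \eqref{eq:SPDE} is at least $h$ on $[t-t_1,t]$. The claim follows by comparison. The case $\cos(\eps t)\le-\delta$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{thm:weak} gives $\sigc>0$. Theorem~\ref{thm:strong} gives $\sigc<\infty$, since uniqueness implies $m(t+\Theta)=-m(t)$. The moment bound of Lemma~\ref{lem:path}, applied over one unit of time, is uniform in $\eps$. So for each small $\sigma$, Theorem~\ref{thm:res} yields $m(\Theta)<0$, and hence $\sigc\le\sigma$, once $\eps$ is small enough.
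\end{proof}

\appendix
\section{Deterministic fronts}\label{app}

\begin{lemma}\label{lem:det}
There are integers $w_*\ge3$ and $s_*\ge1$ with the following property. Let a noiseless solution start, at a multiple of $\Theta$, in a profile that is at least $b$ on $(-\infty,0]$ and at most $-b$ on $[w_*,\infty)$. After $s_*$ half-periods, it is at least $b+\eta$ on $(-\infty,X+1]$ and at most $-b-\eta$ on $[X+w_*-1,\infty)$, for some integer $|X|\le C$.
\end{lemma}

\begin{proof}
Put $b_1=b+3\eta$. Choose $\mu>0$ such that $1-3u^2\ge2\mu$ for $|u|\le b_0$, and $1-3u^2\le-\mu$ for $|u|\ge b$.

\smallskip\noindent\emph{Step 1: a monotone solution of bounded width.}
Let $v$ start in $p_+(0)$ for $x<0$ and in $p_-(0)$ for $x>0$. For $t>0$ it is strictly decreasing in $x$, with limits $p_\pm(t)$. Let $z_a(t)$ be the point where $v=a$, and let $w(t)=z_{-b_1}(t)-z_{b_1}(t)$. Compare $v$ with constant-in-space solutions, using Lemma~\ref{lem:path}(b). This gives $C_2$ and $t_0$ such that for $a\in\{b_0,b_1\}$ and $s\ge1$,
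\begin{equation}\label{eq:A1}
z_a(t+s)\ge z_a(t)-C_2s\;,\qquad z_{b_1}(t+t_0)\ge z_{b_0}(t)-C_2\;,
\end{equation}
with mirror bounds for negative levels. The function $u=-\partial_xv$ solves the linearised equation. Its total mass is at most $4$, and it has mass $2b_1$ between $z_{b_1}$ and $z_{-b_1}$. As in Lemma~\ref{lem:noise}(c),
\begin{equation}\label{eq:A2}
u(t+1,x)\ge c\,\bigl(1+w(t)+|x-z_0(t)|\bigr)^{-2}\;.
\end{equation}

Suppose that $|v(t+s,\cdot)|<b_0$ on some $I(x_0,3C_2s)$. By \eqref{eq:A1}, $|v|<b_0$ on $[t,t+s-1]\times I(x_0,2C_2s)$. In the Feynman--Kac formula, keep the paths that stay in this interval and make no jump longer than a large constant. For large $s$ they have probability at least $\frac12\e^{-\mu s}$. Hence $u(t+s-1,\cdot)\ge c\e^{\mu s}(1+w(t))^{-2}$ on $I(x_0,1)$. This is impossible if $s$ is a large multiple of $\log(2+w(t))$.

For that $s$, \eqref{eq:A1} thus gives $w(t+s+t_0)\le C\log(2+w(t))$. So $w$ is bounded along a sequence of times with bounded gaps. By \eqref{eq:A1} again, $\bar w=\sup_{t\ge2}w(t)<\infty$.

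For $t\ge3$, \eqref{eq:A2} now shows that $-\partial_xv\ge c$ wherever $|v|\le b_1$. Comparison with constant-in-space solutions shows that $v(t,z_0(t)\mp y)-p_\pm(t)\to0$ as $y\to\infty$, uniformly in $t$. By interior regularity, $\partial_xv$ also tends to zero uniformly.

\smallskip\noindent\emph{Step 2: absorbing a uniform error.}
For $C_3$ large, $0\le e\le\eta$ and $t\ge t_1\ge3$, the function
\[
v\bigl(t,x+C_3e(1-\e^{-\mu(t-t_1)})\bigr)-e\,\e^{-\mu(t-t_1)}
\]
is a subsolution. Where $|v|\ge b_1$ this follows from the choice of $\mu$, and elsewhere from the lower bound on the slope. Supersolutions are obtained in the same way. A uniform error $e$ therefore decays exponentially, at the price of a shift by $C_3e$.

\smallskip\noindent\emph{Step 3: squeezing.}
Fix an integer $w_*>\bar w+6$, and let $\phi$ be as in the statement. By periodicity we may assume that it starts after time $3$. Say that $\phi$ is \emph{$(d,e)$-trapped} at time $t$ if, for some $y$,
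\[
v(t,\cdot-y)-e\le\phi(t,\cdot)\le v(t,\cdot-y-d)+e\;.
\]
By Lemma~\ref{lem:path}(a,b), $\phi$ is $(C,\eta)$-trapped after a bounded time. By Step 2, it is later $(d_0,e)$-trapped, where $d_0$ is a fixed constant and $e$ is as small as we wish.

Suppose that it is $(d,e)$-trapped with $1\le d\le d_0$. The two bounds differ by at least $c$ on a unit interval near $z_0(t)+y$. On average over this interval, $\phi$ is at distance at least $c/2$ from one of them, say the lower one. As in Lemma~\ref{lem:noise}(c), for every $r$ there is $c(r)>0$ such that
\[
\phi(t+1,\cdot)\ge v(t+1,\cdot-y)-Ce+c(r)\,1_{I(z_0(t+1)+y,\,r)}\;.
\]
Choose $r$ such that $|\partial_xv|\le1/(4C_3)$ at distance at least $r-1$ from $z_0$. For a small $d_1>0$, independent of $d$ and $e$, we obtain
\[
\phi(t+1,\cdot)\ge v(t+1,\cdot-y-d_1)-Ce-\frac{d_1}{4C_3}\;.
\]
If $e\ll d_1$, Step 2 shows that $\phi$ is $(d-d_1/2,e)$-trapped after a bounded time.

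After boundedly many repetitions, $\phi$ is $(1,e)$-trapped. It then remains $(2,\eta)$-trapped. From then on it is at least $b+2\eta$ to the left of an interval of length $\bar w+2$, and at most $-b-2\eta$ to its right. This proves the claim.
\end{proof}

\end{document}
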